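\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A nonlinear fundamental gap for Bose--Einstein condensates in a convex trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy gap of the repulsive Gross--Pitaevskii functional in a uniformly convex trap. Bao and Ruan conjectured that, whatever the coupling strength, this gap is at least $1/\sqrt2$ times the gap of the corresponding harmonic oscillator. We prove that the bound holds for real states orthogonal to the ground state with $1/6$ in place of $1/\sqrt2$, for every trap, every coupling and every dimension. We also show that the conjectured constant is false in every dimension $d\ge2$, already for real odd states in a harmonic trap. The lower bound rests on a Gaussian isoperimetric inequality with variable curvature for the density of the ground state.
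\end{abstract}

\section{Introduction}

The Gross--Pitaevskii energy of a condensate with wave function $u$, confined in $\R^d$ by a potential $V$, is
\[
\E(u)=\int_{\R^d}|\nabla u|^2+V|u|^2+\frac\beta2|u|^4\,.
\]
We take a repulsive coupling $\beta>0$ and a uniformly convex trap $V:\R^d\to\R$, that is,
\begin{equation}\label{convex}
V(x)-\omega^2|x|^2\quad\text{is convex},\qquad \omega>0\,.
\end{equation}
We work in the class of real states
\[
X=\Big\{u\in H^1\cap L^4(\R^d;\R)\,;\ \int |V|u^2<\infty\,,\ \|u\|_{L^2}=1\Big\}\,.
\]
Up to sign, $\E$ has a unique minimizer $\phi$ over $X$ (see \cite{LSY}). It is positive and solves
\begin{equation}\label{GP}
-\Delta\phi+V\phi+\beta\phi^3=\lambda\phi
\end{equation}
for some $\lambda\in\R$. We write $\rho=\phi^2$ and $d\mu=\rho\,dx$. The mean and the variance of $F$ with respect to the probability measure $\mu$ are denoted by $\bar F$ and $\Var F$.

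The fundamental gap problem asks how much energy is needed to excite the ground state. When $\beta=0$, the results of Brascamp and Lieb \cite{BL} give
\begin{equation}\label{linear}
\E(u)-\E(\phi)\ \ge\ 2\omega\,\big(1-\langle u,\phi\rangle^2\big)\,,
\end{equation}
and the harmonic oscillator shows that $2\omega$ is optimal. The proof is a Poincar\'e inequality for $\mu$. It gives nothing uniform in $\beta$, because the condensate spreads out as $\beta\to\infty$ and the spectral gap of $\mu$ closes.

Real excited states are known in physics as dark solitons, and they have been observed in elongated traps \cite{Burger}. Their density vanishes on a wall that separates two regions of opposite sign. This wall has an energy of its own, which may compensate for the spreading. In a one-dimensional harmonic trap, the excess energy of the odd soliton is $2\omega$ at $\beta=0$ and approaches $\sqrt2\,\omega$ as $\beta\to\infty$.

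From asymptotic expansions and numerical computations, Bao and Ruan \cite{BR} conjectured that this last value is a general lower bound. If \eqref{convex} holds and the second eigenvalue of $-\Delta+V$ is simple, the first excited state $\phi_1$ should satisfy
\begin{equation}\label{conj}
\E(\phi_1)-\E(\phi)\ \ge\ \sqrt2\,\omega\qquad\text{for every }\beta\,.
\end{equation}
(Their energy is half of ours, so they write $\gamma_v/\sqrt2$, with $\gamma_v=\omega$.) We know of no published lower bound that is uniform in $\beta$.

In this paper we prove such a bound for real states, with a constant that is also independent of the trap and of the dimension, and we show that the constant in \eqref{conj} is too large. The lower bound is obtained in two steps. We first compare $\mu$ with a Gaussian measure whose curvature depends on the point. We then show that, wherever this curvature is small, the interaction makes a wall expensive by exactly the compensating factor.

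We call $V$ \emph{regular} if it satisfies \eqref{convex}, is smooth and has a bounded Hessian. Let
\[
A=-\Delta-\nabla\log\rho\cdot\nabla
\]
be the self-adjoint operator on $L^2(\mu)$ associated with $\int|\nabla f|^2d\mu$. The curvature just mentioned is the solution $m\in L^2(\mu)$ of
\begin{equation}\label{m}
Am+2(\beta\rho+\omega)\,m=2\omega^2\,.
\end{equation}
The first step is the following theorem.

\medskip
\noindent\textbf{Theorem A.} \textit{Let $V$ be regular. Then $0<m\le\omega$, and the following hold.}
\begin{description}
\item[(i)] \textit{For all $x,z\in\R^d$,}
\[
\rho(x+z)\le\rho(x)\,\exp\big(z\cdot\nabla\log\rho(x)-m(x)|z|^2\big)\,.
\]
\item[(ii)] \textit{For every bounded $F\in C^1(\R^d)$,}
\begin{equation}\label{iso}
\int|F-\bar F|\,d\mu\le\frac{\sqrt\pi}{2}\int\frac{|\nabla F|}{\sqrt m}\,d\mu\,.
\end{equation}
\end{description}

For the harmonic oscillator with $\beta=0$ one has $m\equiv\omega$. Then \eqref{iso} is the $L^1$ Poincar\'e inequality in Gauss space, which is saturated by half-spaces through the origin. Our main result is the nonlinear counterpart of \eqref{linear}.

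\medskip
\noindent\textbf{Theorem B.} \textit{Let $d\ge1$, $\beta>0$, and let $V$ satisfy \eqref{convex}. For every $u\in X$,}
\begin{equation}\label{gap}
\E(u)-\E(\phi)\ \ge\ \frac\omega5\,\big(1-\langle u,\phi\rangle^2\big)\,.
\end{equation}
\textit{If moreover $\langle u,\phi\rangle=0$, then}
\begin{equation}\label{gaporth}
\E(u)-\E(\phi)\ \ge\ \frac\omega3\,.
\end{equation}

This covers the usual variational constructions of a first excited state, and also the cost of segregating two components.

\medskip
\noindent\textbf{Corollary 1.1.} \textit{Under the assumptions of Theorem B:}
\begin{description}
\item[(i)] \textit{The second min-max level $\inf_\gamma\max_{S^1}\E\circ\gamma$, taken over odd continuous maps $\gamma:S^1\to X$, is at least $\E(\phi)+\omega/3$.}
\item[(ii)] \textit{If $V$ is even in $x_1$, every $u\in X$ that is odd in $x_1$ has energy at least $\E(\phi)+\omega/3$.}
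\item[(iii)] \textit{If $u_1,u_2\ge0$ have finite energy, $u_1u_2=0$, and their masses $M_i=\int u_i^2$ add up to $1$, then}
\[
\E(u_1)+\E(u_2)\ge\E(\phi)+\frac\omega5\min(M_1,M_2)\,.
\]
\end{description}

In the other direction, the odd states of a cigar-shaped trap violate \eqref{conj}.

\medskip
\noindent\textbf{Theorem C.} \textit{Let $d\ge2$ and $V(x)=\omega^2x_1^2+x_2^2+\dots+x_d^2$. There is $\delta>0$ with the following property. For every sufficiently small $\omega$ there is $\beta>0$ such that a minimizer $u$ of $\E$ among the functions of $X$ that are odd in $x_1$ satisfies}
\[
\E(u)-\E(\phi)\le(\sqrt2-\delta)\,\omega\,.
\]

Here the second eigenvalue of $-\Delta+V$ is simple, and $u$ is a real sign-changing solution of the Gross--Pitaevskii equation. Hence \eqref{conj} fails whether or not complex solutions are counted among the excited states. Together, Theorems B and C place the best universal constant in \eqref{gaporth} in the interval $[1/3,\sqrt2)$.

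The linear gap problem on bounded convex domains was solved by Andrews and Clutterbuck \cite{AC} with a two-point maximum principle, a method that goes back to Korevaar \cite{Kor}. The proof of Theorem A(i) is of this type. The log-concavity of $\phi$ in a convex trap is known \cite{LSY}. What is new in (i) is the lower bound $m(x)$, and the fact that the Gaussian majorant at each point is global.

Gaussian isoperimetry extends to measures with a constant lower bound on the curvature by the theorem of Bakry and Ledoux \cite{BaLe}. Bobkov \cite{Bob} gave a proof by localization, which is the route we follow for Theorem A(ii). For $\beta=0$ and a harmonic trap, Royo-Letelier \cite{RL} determined the optimal segregated pairs by dividing by the ground state and applying Ehrhard's theorem on Gaussian half-spaces \cite{Ehr}; see \cite{Sun} for three components. We make the same division, but the resulting measure is no longer Gaussian. In the opposite regime $\beta\to\infty$, segregation leads to a weighted perimeter problem \cite{ARL}. Theorem B holds uniformly between these two regimes.

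\bigskip
\noindent\textbf{Sketch of proofs}

\medskip
In Section \ref{ground} we prove Theorem A. The error in the first-order Taylor expansion of $-\log\phi$ satisfies a differential inequality for which $\frac12m(x)|z|^2$ is a subsolution. This gives (i). Since (i) survives restriction to a line and multiplication by a log-concave weight, localization reduces (ii) to a computation with Gaussian half-lines. Equation \eqref{m} also yields a Hardy inequality, which bounds the interaction from below by a multiple of $\omega^2/m-\omega$.

In Section \ref{linearized} we prove a sharp lower bound for the linearized energy, by a Bochner identity.

In Section \ref{energygap} we prove Theorem B. Write $u=\phi w$. If the excess energy is small, Section \ref{linearized} forces $|w|$ to be close to $1$. By the Hardy inequality, a transition of $w$ from $-1$ to $1$ costs a multiple of $\omega/\sqrt m$ per unit of $\mu$-area. This is the weight that appears in \eqref{iso}, so $m$ drops out of the final estimate.

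In Section \ref{cigar} we prove Theorem C. In an elongated trap, the transverse profile widens as the density increases. This softens the effective one-dimensional nonlinearity, an effect well known in physics \cite{Mur}. We compute that it lowers the ratio of the energy of the wall to the total mass.

\medskip
\noindent\textbf{Remark 1.2.} The restriction to real states in Theorem B is necessary. The state $\phi e^{ikx_1}$ has excess energy $k^2$. In a harmonic trap with $\beta$ large, $1/k$ can be taken of the size of the condensate, so that $k\to0$ while the overlap with $\phi$ stays away from $1$.

\medskip
\noindent\textbf{Remark 1.3.} We do not determine the best constant in Theorem B. We also do not exclude real sign-changing solutions lying below the min-max level of Corollary 1.1(i), although by \eqref{gap} any solution with small excess energy is close to $\pm\phi$. The conjectures of \cite{BR} on chemical potentials and on bounded domains are not treated here.

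\section{Properties of the ground state}\label{ground}

In this section and the next, $V$ is regular. Constants $C$ may depend on $V$, $\beta$ and $d$; they do not enter the final inequalities. With $v=-\log\phi$, equation \eqref{GP} reads
\begin{equation}\label{v}
\Delta v=|\nabla v|^2-V-\beta\rho+\lambda\,,
\end{equation}
and $A=-\Delta+2\nabla v\cdot\nabla$. The unitary map $f\mapsto\phi f$ identifies $A$ with
\[
H=-\Delta+V+\beta\rho-\lambda\,.
\]
This operator has compact resolvent, and $\phi>0$ is its ground state. Thus $A\ge0$, its kernel consists of the constants, and $A$ is invertible on functions of mean zero. We denote its form domain by $H^1(\mu)$; the space $C_c^\infty$ is dense in it.

\subsection*{Estimates on the ground state}

\begin{lemm}\label{estimates}
The function $\phi$ is smooth and bounded. For every $\omega'\in(0,\omega)$ there is $C$ such that
\[
\frac{\omega'}2|x|^2-C\le v(x)\le C(1+|x|^2)\,,\qquad|\nabla v(x)|\le C(1+|x|)\,.
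\]
\end{lemm}

\noindent\textbf{Proof.} Since $V$ is bounded below, $-\Delta\phi\le C\phi$. By \cite[Theorem 8.17]{GT}, $\phi(x)\le C\|\phi\|_{L^2(B_2(x))}$. Hence $\phi$ is bounded and tends to zero at infinity, and it is smooth by elliptic regularity.

Outside a large ball, $V-\lambda\ge\omega'^2|x|^2$, so $e^{-\omega'|x|^2/2}$ is a supersolution of $-\Delta+V-\lambda$, while $\phi$ is a subsolution. The maximum principle gives the lower bound on $v$.

On the ball of center $x$ and radius $r=1/(1+|x|)$ we have $|\Delta\phi|\le Cr^{-2}\phi$. After rescaling, the Harnack inequality and the interior gradient estimate give $|\nabla\phi(x)|\le C\phi(x)/r$. This is the bound on $\nabla v$, and the upper bound on $v$ follows by integration. \qed

\begin{lemm}\label{hardy}
The function $m$ is smooth and $0<m\le\omega$. For every $f\in H^1(\mu)$,
\begin{equation}\label{eq:hardy}
\int\big(|\nabla f|^2+2\beta\rho f^2\big)\,d\mu\ \ge\ 2\int\Big(\frac{\omega^2}m-\omega\Big)f^2\,d\mu\,.
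\end{equation}
\end{lemm}

\noindent\textbf{Proof.} The operator $R=(A+2\beta\rho+2\omega)^{-1}$ preserves positivity. Since $m=R(2\omega^2)$ and $\omega-m=R(2\omega\beta\rho)$, we have $0\le m\le\omega$. The function $m$ is smooth by elliptic regularity. At a zero of $m$ we would have $Am\le0$, contradicting \eqref{m}.

For $f\in C_c^\infty$, multiply \eqref{m} by $f^2/m$ and use
\[
\int\frac{f^2}m\,Am\,d\mu=\int\nabla m\cdot\nabla\Big(\frac{f^2}m\Big)d\mu\le\int|\nabla f|^2d\mu\,.
\]
This gives \eqref{eq:hardy}. The general case follows by density and Fatou's lemma. \qed

\subsection*{Gaussian majorants}

\noindent\textbf{Proof of Theorem A(i).} For a function $F$, write
\[
T[F](x,z)=F(x+z)-F(x)-z\cdot\nabla F(x)\,,
\]
and let $Z=T[v]$. We have to show that $Z\ge\frac12m(x)|z|^2$.

\textit{Step 1: a differential inequality.} We have
\[
\nabla_zZ=\nabla v(x+z)-\nabla v(x)\,,\qquad\nabla_xZ=\nabla_zZ-D^2v(x)z\,,
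\]
and therefore
\[
T[|\nabla v|^2]=|\nabla_zZ|^2+2\nabla v(x)\cdot\nabla_xZ\,.
\]
By \eqref{convex}, $T[V]\ge\omega^2|z|^2$. Using $e^t-1\ge t$,
\[
T[\rho]=\rho(x)\Big(e^{-2(v(x+z)-v(x))}-1+2z\cdot\nabla v(x)\Big)\ge-2\rho(x)Z\,.
\]
Applying $T$ to \eqref{v}, we obtain
\begin{equation}\label{Z}
A_xZ+2\beta\rho(x)Z\ \ge\ \omega^2|z|^2-|\nabla_zZ|^2\,.
\end{equation}

\textit{Step 2: the maximum principle.} For $\theta\in(0,1)$ and $\eps>0$, define
\[
\Theta(x,z)=Z(x,z)-\frac\theta2\,m(x)|z|^2+\frac\eps{\phi(x)}\,.
\]
Lemma \ref{estimates} with $\theta\omega<\omega'<\omega$, together with $m\le\omega$, gives $c>0$ such that
\[
\Theta\ge c|z|^2-C(1+|x|^2)+c\,\eps\,e^{\omega'|x|^2/2}\,.
\]
Hence $\Theta$ attains its minimum at some point $(x,z)$. There $\nabla_zZ=\theta mz$ and $A_x\Theta\le0$. Since $A(1/\phi)=(V+\beta\rho-\lambda)/\phi$, equations \eqref{Z} and \eqref{m} give at this point
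\begin{align*}
2\beta\rho\,\Theta\ \ge\ (A_x+2\beta\rho)\Theta
&\ge\big(\omega^2-\theta^2m^2-\theta(\omega^2-\omega m)\big)|z|^2+\eps\,\frac{V-\lambda}\phi\\
&=\big((1-\theta)\omega^2+\theta m(\omega-\theta m)\big)|z|^2+\eps\,\frac{V-\lambda}\phi\\
&\ge\eps\,\frac{V-\lambda}\phi\,.
\end{align*}
Consequently
\[
\min\Theta\ge-\eps\,\sup_{\R^d}\frac{(\lambda-V)^+}{2\beta\phi^3}\,.
\]
The supremum is finite because $\{V\le\lambda\}$ is compact. We conclude by letting $\eps\to0$ and then $\theta\to1$. \qed

\subsection*{The isoperimetric inequality}

We use the localization lemma in the following form (\cite{LS}; see also \cite[Lemma 2.1]{KLS}).

\begin{lemm}[Lov\'asz--Simonovits]\label{loc}
Let $g_1,g_2$ be continuous integrable functions on $\R^d$ with positive integrals. Then there are $x_0,x_1\in\R^d$ and an affine function $\ell\ge0$ on $[0,1]$ such that
\[
\int_0^1g_i\big((1-t)x_0+tx_1\big)\,\ell(t)^{d-1}dt>0\,,\qquad i=1,2\,.
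\]
\end{lemm}

\begin{lemm}\label{oneD}
Let $q$ be a positive probability density on a bounded open interval $I$, and let $\kappa>0$ be continuous on $I$. Suppose that for every $t\in I$ there is $b\in\R$ with
\[
q(t+s)\le q(t)\,e^{bs-\kappa(t)s^2}\qquad\text{whenever }t+s\in I\,.
\]
Then every $F\in C^1(\bar I)$ satisfies
\[
\int_I\Big|F-\int_IFq\Big|\,q\le\frac{\sqrt\pi}2\int_I\frac{|F'|}{\sqrt\kappa}\,q\,.
\]
\end{lemm}

\noindent\textbf{Proof.} Let $p$ be the distribution function of $q$, and $\Phi$ that of the standard Gaussian. Fix $t$ and put $\kappa=\kappa(t)$, $a=b/\sqrt{2\kappa}$. The assumption gives $p(t)\le q(t)R_-$ and $1-p(t)\le q(t)R_+$, where
\[
R_\pm=\int_0^\infty e^{\pm bs-\kappa s^2}ds=\frac{\Phi(\pm a)}{\sqrt{2\kappa}\;\Phi'(a)}\,.
\]
It follows that
\[
q\ge p(1-p)\Big(\frac1{R_-}+\frac1{R_+}\Big)=p(1-p)\,\frac{\sqrt{2\kappa}\;\Phi'(a)}{\Phi(a)\Phi(-a)}\,.
\]
Now $1-4\Phi(a)\Phi(-a)$ is the Gaussian measure of the square $[-|a|,|a|]^2$. This is at least the measure $1-e^{-a^2/2}$ of the inscribed disc. Hence $4\Phi(a)\Phi(-a)\le e^{-a^2/2}$, and
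\[
q\ge\frac{4\sqrt\kappa}{\sqrt\pi}\;p(1-p)\,.
\]
The result follows from
\[
\int_I\Big|F-\int_IFq\Big|\,q\le\int_I\!\int_I|F(s)-F(t)|\,q(s)q(t)\,ds\,dt\le2\int_I|F'|\,p(1-p)\,.\tag*{\qed}
\]

\noindent\textbf{Proof of Theorem A(ii).} We may assume that $\bar F=0$. If \eqref{iso} fails, the function
\[
g=\Big(|F|-\frac{\sqrt\pi}2\frac{|\nabla F|}{\sqrt m}\Big)\rho
\]
is integrable, and both $g+F\rho$ and $g-F\rho$ have positive integral. Apply Lemma \ref{loc} to these two functions. The points $x_0$ and $x_1$ are distinct, since $g\le|F|\rho$ everywhere.

Parametrize the segment between them by arclength, and let $q$ be the probability density on it proportional to $\rho\,\ell^{d-1}$. The two inequalities of Lemma \ref{loc} say that
\begin{equation}\label{needle}
\int|F|\,q>\frac{\sqrt\pi}2\int\frac{|\nabla F|}{\sqrt m}\,q+\Big|\int Fq\Big|\,.
\end{equation}
By Theorem A(i) and the concavity of $\log\ell$, the density $q$ satisfies the assumption of Lemma \ref{oneD} with $\kappa=m$. That lemma and the triangle inequality contradict \eqref{needle}. \qed

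\section{The linearized energy}\label{linearized}

The next proposition controls the fluctuations of the modulus of a state. The computation behind it is the second variation of $\E$ along a displacement of the density, in the spirit of \cite{McC} and \cite{MMS}. All norms in this section are those of $L^2(\mu)$.

\begin{prop}\label{bog}
Let $f\in H^1(\mu)$ and $h=A^{-1}(f-\bar f)$. Then
\begin{equation}\label{kohn}
\int\big(|\nabla f|^2+2\beta\rho f^2\big)\,d\mu\ \ge\ 4\omega^2\,\|\nabla h\|^2\,,
\end{equation}
and
\begin{equation}\label{stiff}
\int\Big(|\nabla f|^2+\frac\beta2\rho f^2\Big)d\mu\ \ge\ \sqrt3\,\omega\,\Var f\,.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} Suppose first that $f=Ah+c$, with $h\in C_c^\infty$ and $c\in\R$. Put $Y=\nabla h$ and $S=D^2v$, and let $A$ act on vectors and matrices componentwise. By Theorem A(i), $S\ge0$. We have $\nabla f=AY+2SY$, and differentiating \eqref{v} twice gives
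\[
AS=D^2V+\beta D^2\rho-2S^2\,.
\]
Two integrations by parts give
\[
\int AY\cdot SY\,d\mu=\int\Big(\sum_jS(\partial_jY,\partial_jY)+\frac12(AS)(Y,Y)\Big)d\mu\,.
\]
When we expand $\|\nabla f\|^2$, the terms in $|SY|^2$ cancel, and we find
\begin{align}
\|\nabla f\|^2&=\|AY\|^2+\int\Big(4\sum_jS(\partial_jY,\partial_jY)+2(D^2V+\beta D^2\rho)(Y,Y)\Big)d\mu\nonumber\\
&\ge4\omega^2\|Y\|^2+2\beta\int\rho\,D^2\rho(Y,Y)\,dx\,.\label{bochner}
\end{align}

We turn to the interaction, for which $\rho Ah=-\operatorname{div}(\rho Y)$. Pointwise,
\[
(\operatorname{div}\rho Y)^2+\rho D^2\rho(Y,Y)=\rho^2(\Delta h)^2+\Delta h\;Y\cdot\nabla(\rho^2)+\tfrac12D^2(\rho^2)(Y,Y)\,.
\]
Integrating by parts, we get
\[
\int\Big(\rho^2(Ah)^2+\rho D^2\rho(Y,Y)\Big)dx=\frac12\int\rho^2\big((\Delta h)^2+|D^2h|^2\big)\,dx\,,
\]
and likewise $\int\rho^2Ah\,dx=-\frac12\int\rho^2\Delta h\,dx$. Therefore
\[
2\beta\int\rho f^2d\mu+2\beta\int\rho D^2\rho(Y,Y)\,dx=\beta\int\rho^2\big(|D^2h|^2+(\Delta h-c)^2+c^2\big)dx\ge0\,.
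\]
Together with \eqref{bochner}, this proves \eqref{kohn} for such $f$.

By Chernoff's theorem \cite{Cher}, every power of a semibounded Schr\"odinger operator with smooth potential is essentially self-adjoint on $C_c^\infty$. Hence $C_c^\infty$ is a core for $A^2$. If $f\in D(A)$, then $h\in D(A^2)$, and approximating $h$ in the graph norm of $A^2$ gives \eqref{kohn} for $f$. Finally, $D(A)$ is dense in $H^1(\mu)$, and both sides of \eqref{kohn} are continuous on $H^1(\mu)$.

By \eqref{kohn}, the left-hand side of \eqref{stiff} is at least
\[
\tfrac34\|\nabla f\|^2+\omega^2\|\nabla h\|^2\ge\sqrt3\,\omega\,\|\nabla f\|\,\|\nabla h\|\,.
\]
Since $\int\nabla f\cdot\nabla h\,d\mu=\Var f$, we obtain \eqref{stiff}. \qed

\medskip
\noindent\textbf{Remark 3.2.} The Bogoliubov frequencies $\Omega$ of the condensate are defined by $Ah=\Omega f$ and $(A+2\beta\rho)f=\Omega h$. Inequality \eqref{kohn} says that every positive frequency is at least $2\omega$. This is sharp for every $\beta$: when $V=\omega^2|x|^2$, the dipole mode $h=x_1$, $f=\partial_1v/\omega$ has frequency $2\omega$ (Kohn's theorem, see \cite{DGPS}).

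\section{The energy gap}\label{energygap}

\subsection*{Regular traps}

Let $V$ be regular and $u\in X$. We set
\[
w=\frac u\phi\,,\qquad G=\frac{\E(u)-\E(\phi)}\omega\,,\qquad r=\int|w|\,d\mu\,,\qquad s=\int(1-|w|)^2d\mu\,.
\]
Since $\int w^2d\mu=1$, we have
\[
s=2(1-r)\,,\qquad\Var|w|=1-r^2\,,\qquad\Var w=1-\langle u,\phi\rangle^2\,.
\]
To measure the sign of $w$, we use the odd $C^1$ function
\[
\zeta(t)=\operatorname{sign}(t)\Big(1-\big((1-|t|)^+\big)^2\Big)\,.
\]
It satisfies
\[
|\zeta|\le1\,,\qquad\zeta'(t)=2(1-|t|)^+\,,\qquad|t-\zeta(t)|\le\big|1-|t|\big|\,.
\]

\begin{lemm}\label{two}
For every $u\in X$,
\begin{equation}\label{modulus}
G\ge\sqrt3\,(1-r^2)
\end{equation}
and
\begin{equation}\label{wall}
G\ge0.69\,\Var\zeta(w)-\frac s2\,.
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} Both inequalities are stable under convergence in the energy space, so we may assume that $u\in C_c^\infty$. We have
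\[
\langle u,Hu\rangle=\int|\nabla w|^2d\mu\,,\qquad\E(\phi)=\lambda-\frac\beta2\int\rho^2\,dx\,.
\]
These give the splitting of the energy introduced by Lassoued and Mironescu \cite{LM}:
\begin{equation}\label{split}
\omega G=\int\Big(|\nabla w|^2+\frac\beta2\rho\,(1-w^2)^2\Big)d\mu\,.
\end{equation}
Since $(1-w^2)^2\ge(1-|w|)^2$, inequality \eqref{stiff} with $f=|w|-1$ gives \eqref{modulus}.

Next take $f=\frac12(1-|w|)^+$. Then
\[
|\nabla f|^2\le\tfrac14|\nabla w|^2\,,\qquad2f^2\le\tfrac12(1-w^2)^2\,,\qquad|\nabla\zeta(w)|=4f|\nabla w|\,.
\]
We apply \eqref{eq:hardy} in \eqref{split}, and then the inequality of arithmetic and geometric means, as in \cite{Mod}:
\begin{align*}
\omega G&\ge\int\Big(\frac34|\nabla w|^2+|\nabla f|^2+2\beta\rho f^2\Big)d\mu\\
&\ge\int\Big(\frac34|\nabla w|^2+\frac{2\omega^2}mf^2-2\omega f^2\Big)d\mu\\
&\ge\frac{\sqrt6}4\,\omega\int\frac{|\nabla\zeta(w)|}{\sqrt m}\,d\mu-\frac{\omega s}2\,.
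\end{align*}
The function $F=\zeta(w)$ is $C^1$ and bounded by $1$. Hence
\[
\Var F=\int(F-\bar F)F\,d\mu\le\int|F-\bar F|\,d\mu\,.
\]
By Theorem A(ii), $G\ge\sqrt{3/(2\pi)}\,\Var F-s/2$, and $\sqrt{3/(2\pi)}>0.69$. \qed

\medskip
\noindent\textbf{Proof of Theorem B for regular traps.} \textit{Proof of \eqref{gap}.} Since $\Var w\le1$, we may assume that $G<1/5$. Then \eqref{modulus} gives $r>0.94$ and
\[
s=\frac{2(1-r^2)}{1+r}\le\frac{2G}{1.94\sqrt3}\le0.6\,G\,.
\]
By \eqref{wall}, $\Var\zeta(w)\le1.3\,G/0.69\le1.89\,G$. Since $\int(w-\zeta(w))^2d\mu\le s$, the triangle inequality gives
\[
\sqrt{\Var w}\le\sqrt{\Var\zeta(w)}+\sqrt s\le\big(\sqrt{1.89}+\sqrt{0.6}\big)\sqrt G\le\sqrt{5G}\,.
\]

\textit{Proof of \eqref{gaporth}.} Suppose that $\bar w=0$ and $G<1/3$. Then \eqref{modulus} gives $r>0.898$, so $s<0.204$ and
\[
\int(1-|w|)^+d\mu=\frac12\Big(\int\big|1-|w|\big|\,d\mu+1-r\Big)\le\frac12\Big(\sqrt s+\frac s2\Big)<0.277\,.
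\]
We have
\[
w\,\zeta(w)=|w|-|w|\big((1-|w|)^+\big)^2\ge|w|-\tfrac14(1-|w|)^+\,.
\]
As $w$ has mean zero and variance one, the Cauchy--Schwarz inequality gives
\[
\sqrt{\Var\zeta(w)}\ge\int w\,\zeta(w)\,d\mu>0.898-0.07>0.82\,.
\]
Now \eqref{wall} yields $G>0.69\cdot0.67-0.102>1/3$, a contradiction. \qed

\subsection*{General traps}

\noindent\textbf{End of the proof of Theorem B.} Let $U=V-\omega^2|x|^2$, and consider its Moreau envelope
\[
\inf_y\big\{U(y)+n|x-y|^2\big\}\,.
\]
Convolve it with an even mollifier supported in $B_{1/n}$, subtract $1/n$, and add back $\omega^2|x|^2$. This produces regular traps $V_n\le V$, with the same $\omega$, which converge to $V$ locally uniformly. They satisfy $V_n\ge\frac12\omega^2|x|^2-C$, with $C$ independent of $n$.

Let $\E_n$ and $\phi_n$ be the corresponding energies and ground states. Since $\E_n(\phi_n)\le\E_n(\phi)\le\E(\phi)$, the $\phi_n$ are bounded in $H^1\cap L^4$ and relatively compact in $L^2$. By lower semicontinuity and Fatou's lemma, every limit point minimizes $\E$. Hence $\phi_n\to\phi$ in $L^2$ and $\E_n(\phi_n)\to\E(\phi)$. As $\E(u)\ge\E_n(u)$, inequality \eqref{gap} passes to the limit.

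If $\langle u,\phi\rangle=0$, then $\eps_n=\langle u,\phi_n\rangle\to0$. The function
\[
u_n=\frac{u-\eps_n\phi_n}{\sqrt{1-\eps_n^2}}
\]
is normalized and orthogonal to $\phi_n$. Since $\E_n(u)$ and $\E_n(\phi_n)$ are bounded, $\E_n(u_n)=\E_n(u)+o(1)$. So \eqref{gaporth} passes to the limit as well. \qed

\medskip
\noindent\textbf{Proof of Corollary 1.1.} The odd continuous function $\langle\gamma(\cdot),\phi\rangle$ vanishes somewhere on $S^1$, which gives (i). In (ii), $\phi$ is even in $x_1$ by uniqueness, so $\langle u,\phi\rangle=0$. For (iii), apply \eqref{gap} to $u=u_1-u_2$, and note that
\[
\langle u,\phi\rangle^2\le\max_i\langle u_i,\phi\rangle^2\le\max(M_1,M_2)\,.\tag*{\qed}
\]

\section{The cigar-shaped limit}\label{cigar}

In this section we prove Theorem C. We write $x=(t,y)\in\R\times\R^{d-1}$ and subtract the constant $d-1$ from $V$, which does not change the gap. The transverse operator
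\[
L=-\Delta_y+|y|^2-(d-1)
\]
has the simple lowest eigenvalue $0$, with a normalized Gaussian eigenfunction $\psi_0$. Its next eigenvalue is $2$. Norms and scalar products are now those of $L^2(\R^{d-1})$.

\subsection*{The transverse problem}

For $n$ large, the domain $D(L^n)$ is a Banach algebra of bounded functions. We apply the implicit function theorem to
\[
L\psi+N\psi^3=\nu\psi\,,\qquad\|\psi\|=1\,,
\]
with $(\psi,\nu)\in D(L^{n+1})\times\R$, at the point $(N,\psi,\nu)=(0,\psi_0,0)$. It gives an analytic branch of solutions $(\psi_N,\nu(N))$ for small $N$.

Let $b=\int\psi_0^4$. The derivative $\dot\psi=\partial_N\psi_N|_{N=0}$ is orthogonal to $\psi_0$ and solves $L\dot\psi=b\psi_0-\psi_0^3$. It is nonzero because $\psi_0^3$ is not a multiple of $\psi_0$. Expanding the identity $\nu(N)\langle\psi_0,\psi_N\rangle=N\langle\psi_0,\psi_N^3\rangle$, we get
\begin{equation}\label{nu}
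\nu(N)=bN-cN^2+O(N^3)\,,\qquad c=-3\langle\psi_0^3,\dot\psi\rangle=3\langle\dot\psi,L\dot\psi\rangle>0\,.
\end{equation}

Define the odd family $\chi_a=a\,\psi_{a^2}$ and the functionals
\[
j_\nu(\chi)=\langle\chi,(L-\nu)\chi\rangle+\frac12\int\chi^4\,.
\]
We have $\|\chi_a\|^2=a^2$ and $\|\partial_a\chi_a\|^2=1+O(a^4)$. From $L\chi_a+\chi_a^3=\nu(a^2)\chi_a$ we get $\partial_a\,j_\nu(\chi_a)=2a(\nu(a^2)-\nu)$. Hence, for $a^2\le N$,
\begin{equation}\label{D}
j_{\nu(N)}(\chi_a)-j_{\nu(N)}(\chi_{\sqrt N})=D(a^2,N):=\int_{a^2}^N\big(\nu(N)-\nu(N')\big)\,dN'\,.
\end{equation}
In particular $0\le D(a^2,N)\le C(N-a^2)^2$.

For small $N\ge0$, the number $\nu(N)<2$ is an eigenvalue of $L+N\psi_N^2\ge L$, so it is the lowest one. Therefore, for every $\chi$,
\[
j_{\nu(N)}(\chi)-j_{\nu(N)}(\chi_{\sqrt N})=\big\langle\chi,(L+N\psi_N^2-\nu(N))\chi\big\rangle+\frac12\int(\chi^2-N\psi_N^2)^2\ge0\,.
\]
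Thus $\chi_{\sqrt N}$ minimizes $j_{\nu(N)}$. For $\nu\le0$, the functional $j_\nu$ is minimized by $0$.

\subsection*{The odd test function}

\noindent\textbf{Proof of Theorem C.} Fix a small $N_0>0$, and put
\[
\nu_0=\nu(N_0)\,,\qquad k=\sqrt{bN_0/2}\,,\qquad\eps=cN_0/b\,.
\]
Define $N(\tau)\in[0,N_0]$ by $\nu(N(\tau))=(\nu_0-\tau^2)^+$. This function is Lipschitz and compactly supported. For a function $u$ on $\R^d$, let
\[
J(u)=\int_{\R^d}|\partial_tu|^2+\int_\R j_{\nu_0-\omega^2t^2}\big(u(t,\cdot)\big)\,dt\,.
\]
Minimizing in each slice shows that
\[
J\ge J_0:=\int_\R j_{\nu_0-\omega^2t^2}\big(\chi_{\sqrt{N(\omega t)}}\big)\,dt\,.
\]

\textit{Step 1: the limit $\omega\to0$.} Let $\eta=\omega^{1/3}$ and $\alpha=\min(\sqrt N,N/\eta)$, so that $|\alpha'|\le C/\eta$. We take
\[
u(t,y)=\chi_{a(t)}(y)\,,\qquad a(t)=\alpha(\omega t)\tanh(kt)\,.
\]
The function $u$ is odd in $t$. Its mass $M=\int a^2dt$ satisfies $\omega M\to\int N(\tau)\,d\tau$.

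Choose $\beta=M$. Then $u/\sqrt M\in X$, and $J(\sqrt M\,f)=M(\E(f)-\nu_0)$ for every $f\in X$. Using \eqref{D}, we find
\begin{align*}
M\big(\E(u/\sqrt M)-\E(\phi)\big)&\le J(u)-J_0\\
&=\int_\R\Big(a'^2\,\|\partial_a\chi_a\|^2+D\big(a^2,N(\omega t)\big)\Big)dt\,.
\end{align*}

Let $a_0(t)=\sqrt{N_0}\tanh(kt)$. The contribution of $\alpha'$ to $a'$ has squared $L^2$ norm $O(\omega/\eta^2)=o(1)$. Hence $a'\to a_0'$ in $L^2(\R)$, while $a\to a_0$ pointwise and boundedly.

The set $\{0<N(\omega t)<\eta^2\}$ has length $O(\eta^2/\omega)$, and $D=O(\eta^4)$ on it. Its contribution to the integral of $D$ is therefore $O(\omega)$. Elsewhere $a^2=N(\omega t)\tanh^2(kt)$, so $D\le C\cosh^{-4}(kt)$. By dominated convergence,
\begin{equation}\label{limsup}
\limsup_{\omega\to0}\frac{\E(u/\sqrt M)-\E(\phi)}\omega\le\frac{\sigma}{\int N(\tau)\,d\tau}\,,
\end{equation}
where
\[
\sigma=\int_\R\Big(a_0'^2\,\|\partial_a\chi_{a}|_{a=a_0}\|^2+D(a_0^2,N_0)\Big)dt\,.
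\]

\textit{Step 2: expansion for small $N_0$.} By \eqref{nu}, uniformly in $\xi\in[0,1]$,
\begin{equation}\label{diff}
\nu_0-\nu(N_0\xi)=bN_0(1-\xi)\big(1-\eps(1+\xi)+O(\eps^2)\big)\,.
\end{equation}
Integrating, we get for $|\vartheta|\le1$
\[
D(N_0\vartheta^2,N_0)=N_0k^2(1-\vartheta^2)^2\Big(1-\frac23\eps(2+\vartheta^2)+O(\eps^2)\Big)\,.
\]
The change of variable $\vartheta=\tanh(kt)$ now gives
\begin{align*}
\sigma&=N_0k\int_{-1}^1(1-\vartheta^2)\Big(2-\frac23\eps(2+\vartheta^2)+O(\eps^2)\Big)d\vartheta\\
&=\frac83N_0k\Big(1-\frac{11}{15}\eps+O(\eps^2)\Big)\,.
\end{align*}
On the other hand, the layer cake formula and \eqref{diff} give
\begin{align*}
\int N(\tau)\,d\tau&=2N_0\int_0^1\sqrt{\nu_0-\nu(N_0\xi)}\,d\xi\\
&=\frac{4\sqrt2}3N_0k\Big(1-\frac7{10}\eps+O(\eps^2)\Big)\,.
\end{align*}
The right-hand side of \eqref{limsup} is therefore
\[
\sqrt2\,\Big(1-\frac\eps{30}+O(\eps^2)\Big)\,.
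\]
Since $c>0$, this is strictly less than $\sqrt2$ once $N_0$ is fixed small enough.

A minimizer of $\E$ among the odd functions of $X$ exists by compactness, and its energy is at most $\E(u/\sqrt M)$. This proves the theorem. \qed

\end{document}
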